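\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\def\C{\mathbb{C}}
\def\T{\mathbb{T}}
\def\cS{\mathcal{S}}
\def\cE{\mathcal{E}}
\def\cP{\mathcal{P}}
\def\ve{\varepsilon}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\KG}{K_N^{\mathrm{Gin}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof for the lemniscate archipelago]{An elementary proof of the kernel asymptotics for the induced Ginibre ensemble and the lemniscate archipelago}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
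Byun and Yang used a Christoffel--Darboux identity and a matrix Riemann--Hilbert analysis to find the macroscopic and boundary asymptotics of the correlation kernel for two determinantal Coulomb gases: the Ginibre ensemble with an exterior point charge, and a lemniscate ensemble with disconnected droplet. We give a short, self-contained proof that needs no asymptotics of orthogonal polynomials. All the results follow from one formula, which writes the kernel as the Ginibre kernel plus an explicit correction. It is proved with Cauchy's integral formula and the first two moments of the gamma distribution. The formula also shows that the hypotheses of the original macroscopic statements need a correction, and it gives their exact range of validity outside the limiting skeleton.
\end{abstract}

\maketitle

\section{Introduction and main results}

The determinantal Coulomb gas with potential $Q$ is the system of $N$ random points in the plane with law
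\[
\frac{1}{Z_N}\prod_{j>k}|z_j-z_k|^2\prod_{j=1}^N e^{-NQ(z_j)}\,dA(z_j),\qquad dA(z):=\frac{d^2z}{\pi}.
\]
For large $N$ the points fill a compact set, the droplet. Their correlation functions are the determinants $\det[K_N(z_j,z_l)]$ formed from
\begin{equation}\label{KN}
K_N(z,w)=e^{-\frac N2(Q(z)+Q(w))}\sum_{j=0}^{N-1}p_j(z)\overline{p_j(w)},
\end{equation}
where $\{p_j\}$ is any orthonormal basis, in $L^2(e^{-NQ}dA)$, of the space $\cP$ of polynomials of degree less than $N$. These determinants do not change when $K_N$ is multiplied by a cocycle $g_N(z)\overline{g_N(w)}$ with $|g_N|=1$.

On the \textbf{microscopic} scale, the kernel at a regular boundary point of the droplet has the universal limit
\begin{equation}\label{edge}
K^{\mathrm{edge}}(z,w):=e^{z\bar w-\frac{|z|^2}{2}-\frac{|w|^2}{2}}\,\frac12\erfc\Big(\frac{z+\bar w}{\sqrt2}\Big).
\end{equation}
Forrester and Honner \cite{FH} found this limit for the Ginibre potential $Q(z)=|z|^2$. Hedenmalm and Wennman \cite{HW} proved it for general potentials with connected droplet. Cronvall and Wennman \cite{CW} then treated real-analytic potentials with disconnected droplets, by a Hilbert space method that avoids orthogonal polynomials.

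On the \textbf{macroscopic} scale, the Ginibre kernel is governed by the position of $z\bar w$ relative to the Szeg\H{o} curve
\[
\cS_1:=\{\zeta\in\C:\ |\zeta|\le1,\ |\zeta e^{1-\zeta}|=1\},
\]
see \cite{Sz} and \cite[Theorem 1.1]{AC}. Ameur and Cronvall \cite{AC} obtained Szeg\H{o} type asymptotics for general potentials with connected droplet, and Ameur and Jahic \cite{AJ} extended them to outpost ensembles. These general results hold in a shrinking neighbourhood of the exterior of the droplet, with relative error $O(N^{-\beta})$ for $\beta<1/4$.

Byun and Yang \cite{BY} studied both scales for two models with a point charge, one of which has a disconnected droplet. Their macroscopic formulas have error $O(1/N)$ and reach deep into the droplet. The proof combines the Christoffel--Darboux identity of \cite{BLY} with two-term expansions of three orthogonal polynomials and their norms. Those expansions come from the Riemann--Hilbert analysis of \cite{BBLM,LY}, with a parabolic cylinder parametrix and partial Schlesinger transforms. We know of no other proof of the macroscopic formulas. The purpose of this note is to prove the four theorems of \cite{BY} by elementary complex analysis, with the corrections explained below.

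\subsection{Main results}

Fix $a>1$ and $c>-1$. All powers are principal unless stated otherwise. The first model is the induced Ginibre ensemble, with potential
\begin{equation}\label{Qc}
Q(z)=|z|^2-\frac{2c}{N}\log|z-a|.
\end{equation}
Its limiting skeleton is the curve $\cS_a:=a^{-1}\cS_1$. Let $\cE_1$ and $\cE_a$ be the open exteriors of $\cS_1$ and $\cS_a$ in the Riemann sphere $\widehat\C$. Put
\[
\sigma(z):=\frac{z}{az-1},\qquad \chi(z):=\frac{|z-a|^c}{(a-z)^c}.
\]
The powers of $\sigma$ are holomorphic and zero-free on $\widehat\C\setminus[0,1/a]$, which contains $\cE_a$. At the position of the point charge, the formulas below are read after cancelling the weight from both sides.

\begin{thm}\label{T1} \textup{\textbf{(Induced Ginibre ensemble, macroscopic scale)}}
Let $Q$ be given by \eqref{Qc}, and let $z,w\in\C$ lie outside $\cS_a$.
\begin{enumerate}
\item[(i)] If $z\bar w\in\cE_1$, then as $N\to\infty$,
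\begin{equation}\label{main}
K_N(z,w)=\sqrt{\frac{N}{2\pi}}\,\frac{\sigma(z)^c\sigma(\bar w)^c}{z\bar w-1}\,(z\bar w)^N|(z-a)(w-a)|^c\,e^{N-\frac N2(|z|^2+|w|^2)}\Big(1+O\big(\tfrac1N\big)\Big).
\end{equation}
The error is uniform as long as $z,w$ stay at a positive distance from $\cS_a$ and $z\bar w$ stays at a positive distance from $\cS_1$.
\item[(ii)] If $z\bar w\notin\cE_1$ and $z\bar w\ne1$, then $z,w\notin[a,\infty)$, and \eqref{main} holds after
\begin{equation}\label{bulk}
\chi(z)\overline{\chi(w)}\,N e^{Nz\bar w-\frac N2(|z|^2+|w|^2)}
\end{equation}
is added to its right-hand side. The added term is dominant, so \eqref{main} itself fails.
\end{enumerate}
\end{thm}

Formula \eqref{main} is that of \cite[Theorem 1.1]{BY}. It is stated there for $c\neq0$, with the hypothesis $|z-w|>\delta$ in place of $z\bar w\in\cE_1$. By (ii), that hypothesis is not sufficient; Appendix~\ref{App} gives an explicit counterexample. Since the right-hand side of \eqref{main} is undefined when $z\bar w=1$, part (i) proves the formula for every pair of points outside $\cS_a$ for which it is true.

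\begin{thm}\label{T2} \textup{\textbf{(Induced Ginibre ensemble, boundary limit)}}
Let $Q$ be given by \eqref{Qc} and let $|p|=1$. Up to cocycles, and locally uniformly for $z,w\in\C$,
\[
\frac1N K_N\Big(p+\frac{pz}{\sqrt N},\,p+\frac{pw}{\sqrt N}\Big)\to K^{\mathrm{edge}}(z,w).
\]
\end{thm}

For the second model, fix an integer $d\ge2$ and let $V(z):=\frac1d|z^d-a|^2$. We write $K^c_{dN}$ for the kernel \eqref{KN} of $dN$ particles with weight $|z|^{2c}e^{-dNV(z)}$. The droplet is the lemniscate archipelago $S_V=\{|z^d-a|\le1\}$, with density $\Delta V(z)=d|z|^{2d-2}$, where $\Delta=\partial\bar\partial$. It has one component in each of the sectors
\[
\Sigma_j:=\{z\ne0:\ |\arg(\omega^{-j}z)|<\pi/d\},\qquad \omega:=e^{2\pi i/d},\quad j=0,\dots,d-1.
\]
Given $z$ and $w$, we use the abbreviations
\begin{equation}\label{xy}
x:=a-z^d,\qquad y:=a-w^d,\qquad \rho^s:=\sigma(x)^{s/d}\sigma(\bar y)^{s/d}\quad(s\in\mathbb R).
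\end{equation}
The skeleton $\cS_a^d$ is the preimage of $\cS_a$ under $z\mapsto a-z^d$, so $z$ is outside $\cS_a^d$ exactly when $x\in\cE_a$.

\begin{thm}\label{T3} \textup{\textbf{(Lemniscate archipelago, macroscopic scale)}}
Let $z,w\in\C$ lie outside $\cS_a^d$. Suppose that
\[
\textup{(a)}\ \ x\bar y\in\cE_1,\qquad\text{or}\qquad\textup{(b)}\ \ z\text{ and }w\text{ lie in two different sectors }\Sigma_j.
\]
Then, locally uniformly,
\begin{equation}\label{mainV}
K^c_{dN}(z,w)=d\sqrt{\frac N{2\pi}}\,(x\bar y)^N|zw|^c\,e^{N-\frac{dN}2(V(z)+V(w))}\Big(A(z,w)+O\big(\tfrac1N\big)\Big),
\end{equation}
where
\[
A(z,w):=\frac{\rho^{\,c+1-d}}{x\bar y-1}\sum_{l=0}^{d-1}(z\bar w\rho)^l.
\]
In case \textup{(b)}, the singularity of $A$ at $x\bar y=1$ is removable. If neither \textup{(a)} nor \textup{(b)} holds and $x\bar y\neq1$, then \eqref{mainV} fails.
\end{thm}

Summing the geometric series gives the formula of \cite[Theorem 1.3]{BY}, in which $\bar w^d-1$ should read $\bar w^d-a$. Condition (a) is imposed there only for $c=0,\dots,d-1$. It is in fact needed for every $c$ within one sector, and for no $c$ between different sectors. The error in \eqref{mainV} is a factor $1+O(1/N)$ wherever $A\neq0$. This includes all pairs with $(z\bar w)^d\ne a^2-1$, because the identity $(ax-1)(a\bar y-1)=(z\bar w)^d+(a^2-1)(x\bar y-1)$ gives
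\[
(1-z\bar w\rho)A(z,w)=\rho^{\,c+1-d}\,\frac{a^2-1-(z\bar w)^d}{(ax-1)(a\bar y-1)}.
\]

\begin{thm}\label{T4} \textup{\textbf{(Lemniscate archipelago, boundary limit)}}
Let $e^{i\theta}$ be the outer unit normal of $S_V$ at $p\in\partial S_V$. Up to cocycles, and locally uniformly for $z,w\in\C$,
\[
\frac1{dN\Delta V(p)}K^c_{dN}\Big(p+\frac{e^{i\theta}z}{\sqrt{dN\Delta V(p)}},\,p+\frac{e^{i\theta}w}{\sqrt{dN\Delta V(p)}}\Big)\to K^{\mathrm{edge}}(z,w).
\]
\end{thm}

Theorems~\ref{T2} and~\ref{T4} are \cite[Theorems 1.2 and 1.4]{BY}, where the cocycles are left implicit.

\subsection{Outline of the proofs}

Let $h(z)=(a-z)^c$. The four theorems follow from Proposition~\ref{P}, which compares the kernel for the weight $|h|^2e^{-N|z|^2}$ with the Ginibre kernel. Its proof has three parts.
\begin{itemize}
\item For $f\in\cP$, we split $hf$ into its Taylor polynomial of degree less than $N$ and a tail. We keep the Gaussian norm of the polynomial and measure the tail on the unit circle. The error is $O(1/N)$, and it is controlled by the values of $f$ near the cut $[a,\infty)$ alone (Lemma~\ref{Lcomp}).
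\smallskip
\item For this modified inner product, we write down a function that reproduces exactly at $w$. Near the cut it is almost $h$ times a polynomial, provided that $\xi\bar w\in\cE_1$ for all $\xi\ge a$. That condition says precisely that $w$ is outside $\cS_a$.
\smallskip
\item A polynomial that almost reproduces is close to the reproducing kernel.
\end{itemize}

The last part is the standard argument of Berman, Berndtsson and Sj\"ostrand \cite{BBS}, used here with a norm adapted to the cut. The ratio $h(z)/h(1/z)$ that appears below is familiar from Szeg\H{o}'s theory on the unit circle, see for instance \cite{MMS}. Lemmas~\ref{Lfold} and~\ref{Lsz} are known, and we include their short proofs.

Section~\ref{S2} states Proposition~\ref{P} and deduces the theorems from it. Section~\ref{S3} proves the proposition. Appendix~\ref{App} checks it independently for $c=1$.

\section{Proofs of main results}\label{S2}

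We normalise the Gaussian inner product by
\[
\langle F,H\rangle:=\kappa\int_\C F\overline H\,e^{-N|z|^2}dA,\qquad \kappa:=\frac{N^{N+1}}{N!}=\sqrt{\frac N{2\pi}}\,e^N\Big(1+O\big(\tfrac1N\big)\Big).
\]
The monomials are orthogonal, and $m_j:=\langle z^j,z^j\rangle=N^{N-j}j!/N!\ge1$ for $0\le j\le N$. The reproducing kernel of $\cP$ for this inner product is therefore $k(z\bar w)$, where
\[
k(\zeta):=\sum_{j=0}^{N-1}\frac{\zeta^j}{m_j}=\frac N\kappa\sum_{j=0}^{N-1}\frac{(N\zeta)^j}{j!}.
\]
The function $h(z):=(a-z)^c$ is holomorphic and zero-free on $U:=\C\setminus[a,\infty)$. Let $L(z,w)$ be the reproducing kernel of $\cP$ for the inner product $\langle hf,hg\rangle$. The kernels \eqref{KN} of the induced and the ordinary Ginibre ensembles are then
\begin{equation}\label{KL}
K_N(z,w)=\kappa|h(z)h(w)|e^{-\frac N2(|z|^2+|w|^2)}L(z,w),\qquad
\KG(z,w)=\kappa e^{-\frac N2(|z|^2+|w|^2)}k(z\bar w).
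\end{equation}

\subsection{Multi-fold transform}

The following reduction is taken from \cite{BLY}; see also \cite{BGM}. Put $c_l:=\frac{c+l+1}{d}-1>-1$. A subscript $l$ on $h$, $\chi$, $L$, or on the function $E$ defined below, means that $c$ is replaced by $c_l$.

\begin{lem}\label{Lfold}
With $x,y$ as in \eqref{xy},
\[
K^c_{dN}(z,w)=d\kappa\,|zw|^ce^{-\frac N2(|x|^2+|y|^2)}\sum_{l=0}^{d-1}(z\bar w)^lL_l(x,y).
\]
\end{lem}

\begin{proof}
The polynomials of degree less than $dN$ form the direct sum of the spaces $\{z^lf(a-z^d):f\in\cP\}$, $0\le l<d$. These spaces are orthogonal, since the weight is invariant under $z\mapsto\omega z$. The substitution $x=a-z^d$ gives
\[
\int_\C|z^lf(a-z^d)|^2|z|^{2c}e^{-dNV(z)}dA(z)=\frac1d\int_\C|f(x)|^2|x-a|^{2c_l}e^{-N|x|^2}dA(x).
\]
Hence the $l$-th space has reproducing kernel $d\kappa(z\bar w)^lL_l(x,y)$.
\end{proof}

\subsection{The truncated exponential and the Szeg\H{o} curve}

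The following estimates go back to Szeg\H{o} \cite{Sz}; see also \cite{AC}.

\begin{lem}\label{Lsz}
Locally uniformly in the indicated subsets of $\C$,
\begin{align}
k(\zeta)&=\zeta^N\Big(\frac1{\zeta-1}+O\big(\tfrac1N\big)\Big),&&\zeta\in\cE_1,\label{ka}\\
k(\zeta)&=\frac N\kappa e^{N\zeta}+\zeta^N\Big(\frac1{\zeta-1}+O\big(\tfrac1N\big)\Big),&&\re\zeta<1,\label{kb}\\
\frac\kappa Ne^{-N\zeta}k(\zeta)&\to\frac12\erfc\Big(\frac\xi{\sqrt2}\Big)\quad\text{for }\zeta=1+\frac{\xi}{\sqrt N},&&\xi\in\C.\label{kc}
\end{align}
\end{lem}

\begin{proof}
We have $(e^{-N\zeta}k(\zeta))'=-N\zeta^{N-1}e^{-N\zeta}$. Integrating from $0$ to $\zeta$, and then by parts, we get for $\re\zeta<1$, $\zeta\ne0$,
\[
\zeta^{-N}\Big(k(\zeta)-\frac N\kappa e^{N\zeta}\Big)=-N\int_0^1t^{N-1}e^{N\zeta(1-t)}dt=\frac1{\zeta-1}+\int_0^1\frac{\zeta\,t^Ne^{N\zeta(1-t)}}{(1-\zeta t)^2}\,dt.
\]
Since $|te^{\zeta(1-t)}|\le e^{-(1-\re\zeta)(1-t)}$, this proves \eqref{kb}. Moreover,
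\begin{equation}\label{ratio}
\Big|\frac N\kappa e^{N\zeta}\zeta^{-N}\Big|\sim\sqrt{2\pi N}\,|\zeta e^{1-\zeta}|^{-N}.
\end{equation}
A point of $\cE_1$ with $|\zeta|\le1$ has $\re\zeta<1$ and $|\zeta e^{1-\zeta}|>1$, so \eqref{kb} implies \eqref{ka} near it. For $|\zeta|>1$, \eqref{ka} follows from
\[
\frac{k(\zeta)}{\zeta^N}=\sum_{n\ge1}\zeta^{-n}\prod_{j=0}^{n-1}\Big(1-\frac jN\Big),\qquad 0\le1-\prod_{j=0}^{n-1}\Big(1-\frac jN\Big)\le\frac{n^2}N.
\]
Finally, the left-hand side of \eqref{kc} equals $\int_\zeta^{+\infty}\kappa s^{N-1}e^{-Ns}ds$. The part over $[1,\infty)$ tends to $\frac12$ by the central limit theorem for exponential variables. With $s=1+t/\sqrt N$, the rest tends to $(2\pi)^{-1/2}\int_\xi^0e^{-t^2/2}dt$.
\end{proof}

We use one family of contours. For $0<\ve<1-1/a$, let
\[
\Omega_\ve:=\{\xi\in\widehat\C:\ \dist(1/\xi,[0,1/a])\le\ve\},\qquad\Gamma_\ve:=\partial\Omega_\ve.
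\]
The sets $\Omega_\ve$ are closed neighbourhoods of the cut $[a,\infty]$, and they shrink to it as $\ve\to0$. The Jordan curve $\Gamma_\ve$, oriented counterclockwise, encloses the closed unit disc and lies in $U$ together with its interior.

The complement of $\cE_1$ is $\{|\zeta|\le1,\ |\zeta e^{1-\zeta}|\le1\}$. It is star-shaped about $0$, because $te^{-t\re\zeta}$ increases on $0\le t\le1$ when $\re\zeta\le1$. Since $a\,\cE_a=\cE_1$, it follows that
\begin{equation}\label{star}
z\xi\in\cE_1\qquad(z\in\cE_a,\ \xi\in[a,\infty]).
\end{equation}
By compactness, for each compact $X\subset\cE_a$ and all small $\ve$,
\begin{equation}\label{geo}
z\xi\in\cE_1\quad\text{and}\quad\bar z\xi\in\cE_1\qquad(z\in X,\ \xi\in\Omega_\ve).
\end{equation}

\subsection{Comparison with the Ginibre kernel}

On $W:=U\setminus[0,1/a]$, define
\[
b(z):=\frac{h(z)}{h(1/z)}=h(z)\sigma(z)^c,\qquad E(z,w):=\frac{b(z)b(\bar w)-1}{z\bar w-1}.
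\]
Since $b(z)b(1/z)=1$, the numerator of $E$ vanishes when $z\bar w=1$. Thus $E$ is holomorphic in $(z,\bar w)\in W\times W$.

\begin{prop}\label{P}
Uniformly for $z,w$ in compact subsets of $\cE_a\cap U$,
\begin{equation}\label{key}
h(z)\overline{h(w)}\,L(z,w)=k(z\bar w)+(z\bar w)^N\Big(E(z,w)+O\big(\tfrac1N\big)\Big).
\end{equation}
\end{prop}

No condition is placed on $z\bar w$, and the term $k(z\bar w)$ carries no error. For this reason \eqref{key} covers both scales. It is proved in Section~\ref{S3}.

\subsection{Proofs of Theorems~\ref{T1} and~\ref{T2}}

\begin{proof}[Proof of Theorem~\ref{T1}]
(i) Put
\[
D_N(z,w):=(z\bar w-1)(z\bar w)^{-N}L(z,w)-\sigma(z)^c\sigma(\bar w)^c.
\]
The first term is a polynomial in $1/z$ and $1/\bar w$, so $D_N$ is holomorphic in $(z,\bar w)\in\cE_a\times\cE_a$, infinity included. By \eqref{KL} and compactness, it is enough to show that $D_N=O(1/N)$ near each $(z_0,w_0)\in\cE_a\times\cE_a$ with $z_0\bar w_0\in\cE_1$.

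If neither point is on $[a,\infty]$, insert \eqref{ka} into \eqref{key}. If only $z_0$ is on $[a,\infty]$, take a compact neighbourhood $X\subset\cE_a\cap U$ of $w_0$ and take $\ve$ as in \eqref{geo}. The bound holds on $\Gamma_\ve\times X$ by the first case, hence on $\Omega_\ve\times X$ by the maximum principle. The case of $w_0$ is symmetric. If both points are on $[a,\infty]$, apply the maximum principle in each variable, starting from $\Gamma_\ve\times\Gamma_\ve$, where $|z\bar w|>1$.

(ii) By \eqref{star}, $z$ and $w$ lie in $U$. Also $\re(z\bar w)<1$, so we may insert \eqref{kb} into \eqref{key}. The exponential term gives \eqref{bulk}. It dominates by \eqref{ratio}, since $|z\bar we^{1-z\bar w}|\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The inequality $|z|e^{(1-|z|^2)/2}\le1$ gives
\begin{equation}\label{sqrtN}
\kappa|z\bar w|^Ne^{-\frac N2(|z|^2+|w|^2)}=O(\sqrt N).
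\end{equation}
Hence \eqref{KL} and \eqref{key} show that $K_N(z,w)=\chi(z)\overline{\chi(w)}\KG(z,w)+O(\sqrt N)$ for $z,w$ near $p$. It remains to find the limit of $\KG$. Let $x=p(1+\xi/\sqrt N)$ and $y=p(1+\eta/\sqrt N)$. By \eqref{kc}, locally uniformly in $\xi$ and $\eta$,
\begin{equation}\label{Gedge}
\frac{e^{-i\sqrt N\im(\xi-\eta)}}{N}\KG(x,y)=e^{\xi\bar\eta-\frac{|\xi|^2}2-\frac{|\eta|^2}2}\,\frac\kappa Ne^{-Nx\bar y}k(x\bar y)\to K^{\mathrm{edge}}(\xi,\eta).
\end{equation}
The phase on the left is a cocycle, so the theorem follows.
\end{proof}

\subsection{Proofs of Theorems~\ref{T3} and~\ref{T4}}

\begin{proof}[Proof of Theorem~\ref{T3}]
In case (a), Theorem~\ref{T1}(i) with charge $c_l$ gives
\[
L_l(x,y)=(x\bar y)^N\Big(\frac{\rho^{\,c+l+1-d}}{x\bar y-1}+O\big(\tfrac1N\big)\Big),
\]
and Lemma~\ref{Lfold} yields \eqref{mainV}.

Now let $z\in\Sigma_j$ and $w\in\Sigma_{j'}$. Then $x,y\in U$ and $h_l(x)=(\omega^{-j}z)^lh_0(x)$, and similarly for $y$. By Proposition~\ref{P},
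\begin{equation}\label{sectors}
h_0(x)\overline{h_0(y)}\sum_{l=0}^{d-1}(z\bar w)^lL_l(x,y)=d\,\delta_{jj'}\,k(x\bar y)+(x\bar y)^N\Big(\sum_{l=0}^{d-1}\omega^{(j-j')l}E_l(x,y)+O\big(\tfrac1N\big)\Big).
\end{equation}
If $j\ne j'$, the Ginibre term is absent. The terms $-1/(x\bar y-1)$ of the $E_l$ cancel as well, so the last sum equals $h_0(x)\overline{h_0(y)}A(z,w)$. This proves case (b), including the removability of the singularity.

If neither (a) nor (b) holds, then $x,y\in U$ by \eqref{star}, so $z$ and $w$ lie in the same sector. For $x\bar y\ne1$, \eqref{kb} and \eqref{ratio} give $|k(x\bar y)/(x\bar y)^N|\to\infty$. Thus \eqref{sectors} rules out \eqref{mainV}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
A neighbourhood of $p$ lies in one sector. There, Lemma~\ref{Lfold}, \eqref{sectors} and \eqref{sqrtN} give
\[
K^c_{dN}(z,w)=d^2|zw|^{d-1}\chi_0(x)\overline{\chi_0(y)}\,\KG(x,y)+O(\sqrt N).
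\]
The map $z\mapsto a-z^d$ is conformal at $p$, with derivative of modulus $d|p|^{d-1}$. It sends the outer normal direction at $p$ to that of the unit circle at $p':=a-p^d$. Since $dN\Delta V(p)=Nd^2|p|^{2d-2}$, it sends $p+e^{i\theta}\xi/\sqrt{dN\Delta V(p)}$ to $p'(1+\xi_N/\sqrt N)$, where $\xi_N=\xi+O(N^{-1/2})$ locally uniformly. Now apply \eqref{Gedge} at $p'$.
\end{proof}

\section{Taylor splitting and the proof of Proposition~\ref{P}}\label{S3}

In this section, constants may depend on $a$, $c$, $\ve$ and the compact set under consideration, but not on $N$.

\subsection{A modified inner product}

For $F$ holomorphic on $U$, let $F_-\in\cP$ be the sum of the first $N$ terms of its Taylor series at $0$, and let $F_+:=F-F_-$. Then $F_+/z^N$ is holomorphic on $U$, while $F_-/z^N$ is holomorphic off the origin and vanishes at infinity. Cauchy's formula gives
\begin{equation}\label{Cauchy}
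\frac{z^N}{2\pi i}\oint_{\Gamma_\ve}\frac{F(\xi)}{\xi^N}\frac{d\xi}{\xi-z}=
\begin{cases}F_+(z),&z\text{ inside }\Gamma_\ve,\\-F_-(z),&z\text{ outside }\Gamma_\ve.\end{cases}
\end{equation}
Write $\langle F,H\rangle_\T$ for the mean of $F\overline H$ over the unit circle $\T$. For $F,H$ holomorphic on $U$, with Taylor coefficients $F_j,H_j$, set
\[
[F,H]:=\langle F_-,H_-\rangle+\langle F_+,H_+\rangle_\T=\sum_{j<N}m_jF_j\overline{H_j}+\sum_{j\ge N}F_j\overline{H_j}.
\]
We measure the size of $f\in\cP$ near the cut by
\[
\|f\|_\ve:=\max_{z\in\Omega_\ve}|f(z)/z^N|.
\]

\begin{lem}\label{Lcomp}
For all large $N$ and all $f,g\in\cP$,
\begin{align}
\big|\langle hf,hg\rangle-[hf,hg]\big|&\le\frac CN\|f\|_\ve\|g\|_\ve,\label{comp}\\
\|f\|_\ve^2&\le C\langle hf,hf\rangle.\label{coer}
\end{align}
\end{lem}

\begin{proof}
We may assume that $\|f\|_\ve=\|g\|_\ve=1$. Write $hf=p+u$ and $hg=q+v$, where $p=(hf)_-$ and $q=(hg)_-$. Formula \eqref{Cauchy} on $\Gamma_\ve$ bounds $p/z^N$ on $\Omega_{\ve/2}$. The same formula on $\Gamma_{\ve/4}$ bounds $u/z^N$ off $\Omega_{\ve/2}$. Since $u=hf-p$, we obtain
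\begin{equation}\label{pu}
|p(z)|\le C|z|^N\quad\text{on }[a,\infty),\qquad|u(z)|\le C|z|^N(1+|h(z)|)\quad\text{on }U,
\end{equation}
and likewise for $q$ and $v$. In polar coordinates,
\[
\langle hf,hg\rangle-\langle p,q\rangle=\int_0^\infty M(t)\,d\mu(t),\qquad d\mu(t):=\kappa t^Ne^{-Nt}dt,
\]
where $M(t)$ is the mean of $t^{-N}(u\bar v+u\bar q+p\bar v)$ over the circle $|z|^2=t$.

Consider the cross terms first. With $q^*(z):=\overline{q(\bar z)}$, the mean of $u\bar q$ over $|z|=r$ is
\[
\frac1{2\pi i}\oint_{|z|=r}u(z)\,q^*(r^2/z)\,\frac{dz}z.
\]
The integrand is holomorphic on $U$, because $u$ vanishes to order $N$ at $0$ and $\deg q<N$. For $r<a$ the integral is therefore zero. For $r>a$ we collapse the circle onto the two sides of $[a,r]$, which is allowed at the endpoint $a$ since $c>-1$. If $s\in[a,r]$, then $r^2/s$ also lies on $[a,\infty)$. So \eqref{pu} bounds the integral by
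\[
Cr^{2N}\int_a^r\big(1+(s-a)^c\big)\,ds\le Cr^{2N+c+2}.
\]
The same holds for $p\bar v$.

It follows that $M(t)=\sum_{j\ge0}u_j\overline{v_j}\,t^j$ for $t<a^2$, where $u_j,v_j$ are the Taylor coefficients of $u/z^N$ and $v/z^N$. In particular $M(1)=\langle u,v\rangle_\T$. Fix $R\in(\sqrt a,a)$. By \eqref{pu}, $|u_j|,|v_j|\le CR^{-j}$, so $M$, $M'$ and $M''$ are bounded on $[0,a]$ uniformly in $N$. For almost every $t\ge a$, the estimates above give $|M(t)|\le CB(t)$, where $B(t)$ is $t^{c/2+1}$ plus the mean of $|h|^2$ over $|z|^2=t$. Hence, for almost every $t>0$,
\begin{equation}\label{Taylor}
|M(t)-M(1)-M'(1)(t-1)|\le C(t-1)^2+CB(t)\mathbf 1_{\{t\ge a\}}.
\end{equation}

The measure $\mu$ is a gamma distribution, with
\[
\int d\mu=1,\qquad\int(t-1)\,d\mu=\frac1N,\qquad\int(t-1)^2d\mu=\frac{N+2}{N^2}.
\]
For $t\ge a$ its density is at most $C\sqrt N(ae^{1-a})^{N-1}te^{-t}$, and $ae^{1-a}<1$. Also $\int_a^\infty B(t)te^{-t}dt<\infty$, because $c>-1$. Integrating \eqref{Taylor} thus gives $\int M\,d\mu=\langle u,v\rangle_\T+O(1/N)$, which is \eqref{comp}.

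For \eqref{coer}, note that $\Omega_\ve$ is a compact subset of $\{|z|>1\}\cup\{\infty\}$. The Cauchy--Schwarz inequality, applied to the coefficients of $f$, gives $\|f\|_\ve^2\le C\langle f,f\rangle_\T$. Since $|h|$ is bounded below on $\T$ and $m_j\ge1$, we get
\[
\|f\|_\ve^2\le C\langle hf,hf\rangle_\T\le C[hf,hf]\le C\langle hf,hf\rangle+\frac CN\|f\|_\ve^2.
\]
For large $N$ the last term can be absorbed on the left.
\end{proof}

The next lemma represents integration over $\T$ in the modified inner product.

\begin{lem}\label{Lrep}
Let $\phi$ be holomorphic on $W$. There is a holomorphic function $\Phi$ on $U$, depending on $N$, such that
\begin{equation}\label{rep}
[F,\Phi]=\langle F,z^N\phi\rangle_\T\qquad\text{for all $F$ holomorphic on }U,
\end{equation}
and $\Phi(z)=z^N(\phi(z)+O(1/N))$ on compact subsets of $\cE_a\cap U$. The error is uniform when $\phi$ ranges over a locally bounded family.
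\end{lem}

\begin{proof}
Let $\sum\phi_nz^n$ be the Laurent series of $\phi$ in $1/a<|z|<a$. Put
\[
\psi(z):=\frac1{2\pi i}\oint\frac{\phi(s)}{z-s}\,ds,
\]
where the contour is a counterclockwise loop in $W$ around $[0,1/a]$ that leaves $z$ outside. Then $\psi$ is holomorphic off $[0,1/a]$ and equals $\sum_{n<0}\phi_nz^n$ for $|z|>1/a$. So $\phi-\psi$ extends holomorphically to $U$, with Taylor series $\sum_{n\ge0}\phi_nz^n$. Define
\[
\Phi(z):=\sum_{j=0}^{N-1}\frac{\phi_{j-N}}{m_j}z^j+z^N(\phi-\psi)(z).
\]
Both sides of \eqref{rep} then equal $\sum_{j\ge0}F_j\overline{\phi_{j-N}}$.

For $z$ in a compact set $X\subset\cE_a\cap U$, take $\ve$ as in \eqref{geo}. By \eqref{ka},
\[
\sum_{j=0}^{N-1}\frac{\phi_{j-N}}{m_j}z^j=\frac1{2\pi i}\oint_{\Gamma_\ve}\frac{k(z\xi)}{\xi^N}\,\phi(1/\xi)\frac{d\xi}\xi=z^N\Big(\frac1{2\pi i}\oint_{\Gamma_\ve}\frac{\phi(1/\xi)}{z\xi-1}\frac{d\xi}\xi+O\big(\tfrac1N\big)\Big).
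\]
Since $1\notin\cE_1$, \eqref{geo} shows that $1/z\notin\Omega_\ve$. The substitution $s=1/\xi$ therefore turns the main term in parentheses into $\psi(z)$. The error depends on $\phi$ only through $\max_{\xi\in\Gamma_\ve}|\phi(1/\xi)|$.
\end{proof}

\subsection{Proof of Proposition~\ref{P}}

Let $X\subset\cE_a\cap U$ be compact; we may assume that $\T\subset X$. Choose $\ve$ so that \eqref{geo} holds and $X$ lies inside $\Gamma_\ve$. Write $\|\cdot\|:=\|\cdot\|_{\ve/2}$. For $w\in X$, let $\Phi_w$ be the function given by Lemma~\ref{Lrep} for $\phi=E(\cdot,w)$, and put
\[
F_w(z):=\bar w^{-N}k(z\bar w)+\Phi_w(z).
\]
All estimates below are uniform for $w\in X$. By Lemma~\ref{Lrep},
\begin{equation}\label{Fw}
z^{-N}F_w(z)=(z\bar w)^{-N}k(z\bar w)+E(z,w)+O\big(\tfrac1N\big),\qquad z\in X\cup\Gamma_\ve.
\end{equation}

\smallskip
\noindent\emph{Step 1: $F_w$ reproduces exactly for the modified inner product.}
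Let $f\in\cP$. For $\xi\in\T$ we have $\overline{b(\xi)}=1/b(\xi)$, and so
\[
\overline{E(\xi,w)}=\xi\,\frac{1-b(w)/b(\xi)}{\xi-w}.
\]
The right-hand side is holomorphic for $\xi\in W$. We use \eqref{rep} and move the contour from $\T$ to $\Gamma_\ve$:
\[
[hf,\Phi_w]=\frac1{2\pi i}\oint_{\Gamma_\ve}\frac{h(\xi)f(\xi)}{\xi^N}\frac{d\xi}{\xi-w}-\frac{b(w)}{2\pi i}\oint_{\Gamma_\ve}\frac{h(1/\xi)f(\xi)}{\xi^N}\frac{d\xi}{\xi-w}.
\]
The first term is $w^{-N}(hf)_+(w)$ by \eqref{Cauchy}. The second vanishes, because its integrand is holomorphic on $\Omega_\ve$ and is $O(\xi^{-2})$ at infinity. The Ginibre part of $F_w$ contributes $w^{-N}(hf)_-(w)$. Therefore
\begin{equation}\label{exact}
[hf,F_w]=w^{-N}h(w)f(w).
\end{equation}

\smallskip
\noindent\emph{Step 2: $F_w/h$ is almost a polynomial.}
On $\Gamma_\ve$, by \eqref{geo}, we may insert \eqref{ka} into \eqref{Fw}. This gives
\[
\frac{F_w(\xi)}{\xi^Nh(\xi)}=\frac{b(\bar w)}{h(1/\xi)(\xi\bar w-1)}+O\big(\tfrac1N\big),\qquad\xi\in\Gamma_\ve.
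\]
The main term is bounded and holomorphic on $\Omega_\ve$, since $\xi\bar w\ne1$ there, and it vanishes at infinity. Its Cauchy integral is thus zero inside $\Gamma_\ve$. Put
\[
g_w:=(F_w/h)_-\in\cP,\qquad r_w:=F_w-hg_w=h\,(F_w/h)_+.
\]
The two cases of \eqref{Cauchy}, applied to $F_w/h$, give
\begin{equation}\label{gr}
\|g_w\|=O(1),\qquad z^{-N}r_w(z)=O\big(\tfrac1N\big)\quad(z\in X).
\end{equation}
As $r_w$ vanishes to order $N$ at $0$, we have $[hf,r_w]=\langle(hf)_+,r_w\rangle_\T$. This is $O(\|f\|/N)$ by \eqref{pu} and \eqref{gr}. Together with \eqref{comp} and \eqref{exact}, it yields
\begin{equation}\label{approx}
\langle hf,hg_w\rangle=w^{-N}h(w)f(w)+O(\|f\|/N),\qquad f\in\cP.
\end{equation}

\smallskip
\noindent\emph{Step 3: $g_w$ is close to the true kernel.}
The polynomial $\ell_w:=\bar w^{-N}\overline{h(w)}L(\cdot,w)$ satisfies \eqref{approx} with no error. So $e_w:=g_w-\ell_w$ satisfies
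\begin{equation}\label{err}
|\langle hf,he_w\rangle|\le C\|f\|/N,\qquad f\in\cP.
\end{equation}
Taking $f=e_w$ and using \eqref{coer}, we get $\|e_w\|=O(1/N)$. Hence $\|\ell_w\|=O(1)$ for all $w\in X$. We may now take $f=\ell_z$ in \eqref{err}, with $z\in X$:
\[
z^{-N}h(z)e_w(z)=\langle he_w,h\ell_z\rangle=O\big(\tfrac1N\big).
\]
Since $h\ell_w=F_w-r_w-he_w$, this and \eqref{gr} show that
\[
(z\bar w)^{-N}h(z)\overline{h(w)}L(z,w)=z^{-N}F_w(z)+O\big(\tfrac1N\big),\qquad z,w\in X.
\]
By \eqref{Fw}, this is \eqref{key}. \qed

\appendix

\section{The case $c=1$ and a counterexample}\label{App}

For $c=1$, the space $h\cP$ consists of the polynomials of degree at most $N$ that vanish at $a$. The reproducing kernel of all polynomials of degree at most $N$ is $\tilde k(z\bar w)$, where $\tilde k(\zeta):=k(\zeta)+\zeta^N$. Hence
\[
(a-z)(a-\bar w)L(z,w)=\tilde k(z\bar w)-\frac{\tilde k(az)\,\tilde k(a\bar w)}{\tilde k(a^2)}.
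\]
By \eqref{ka}, $\tilde k(\zeta)=\frac{\zeta^{N+1}}{\zeta-1}(1+O(1/N))$ outside $\cS_1$. For $z,w$ outside $\cS_a$, the right-hand side is therefore
\[
k(z\bar w)+(z\bar w)^N\Big(1-\frac{(a^2-1)z\bar w}{(az-1)(a\bar w-1)}+O\big(\tfrac1N\big)\Big).
\]
Here $b(z)=z(a-z)/(az-1)$, and the rational function in parentheses equals $E(z,w)$. This confirms \eqref{key} without using Section~\ref{S3}.

Now take $a=4$, $z=\frac12$ and $w=\frac34$. The two points are distinct and lie outside $\cS_4\subset\{|z|\le\frac14\}$, but $z\bar w=\frac38$ is inside $\cS_1$. The last display and \eqref{kb} give $K_N(\frac12,\frac34)\sim Ne^{-N/32}$. The right-hand side of \eqref{main} is only of order $\sqrt N(\frac38e^{19/32})^N=O(e^{-N/3})$. So the condition $z\bar w\in\cE_1$ cannot be replaced by $|z-w|>\delta$.

\end{document}
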